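\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\def\om{\omega}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\Z{\mathbb Z}
\def\sS{\mathbf S}
\def\Hs{\mathbf H}
\def\rev{\operatorname{rev}}
\def\term#1{{\it #1}}
\def\jump#1#2{\langle #1,#2\rangle}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{note*}{Remark}

\begin{document}

\begin{frontmatter}

\title{A short proof of the Lipin--Reznichenko theorem\\ on homogeneous ordered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipin and Reznichenko proved that a compact set $K$ in a homogeneous generalized ordered space $X$ has character at most $\om_1$ and at most $2^{\om_1}$ points, and that $\chi(X)=\om_1$ and $\pi\chi(X)=\om$ unless $K$ is first countable. We give a short self-contained proof, which obtains the last assertion first and deduces the bounds from it. We also give a short proof that the bounds are sharp. The homogeneous $\sigma$-compact ordered space needed for this is defined in one step, and its homogeneity is checked by computing the order types of the two sides of a point.
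\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

A topological space is \term{homogeneous} if its group of autohomeomorphisms has a single orbit. For linearly ordered topological spaces (LOTS) and their subspaces (GO spaces) this is a strong restriction. A homogeneous compact LOTS is first countable and has at most $2^\om$ points \cite[Chapter II]{Maurice}. A LOTS of pointwise countable type with a homogeneous power is also first countable \cite{Arh}.

Lipin and Reznichenko found the corresponding restrictions on compact \emph{subsets}. Their main result \cite[Theorem 4.1]{LR} says that $\chi(K)\leq\om_1$ and $|K|\leq2^{\om_1}$ whenever $K$ is a compact subset of a homogeneous GO space $X$, and that $\chi(K)>\om$ forces $\chi(X)=\om_1$ and $\pi\chi(X)=\om$. One compact subset of a homogeneous $\sigma$-compact LOTS attains both bounds \cite[Example 5]{LR}. In this paper we give simpler proofs of the theorem and of its sharpness.

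The proof in \cite{LR} introduces the tightness spectrum of a point and relates it to the character and the $\pi$-character through points with linearly ordered bases. It bounds $\chi(K)$ by excluding a spectrum with three elements, bounds $|K|$ by Arhangel'skii's cardinality theorem, and then computes $\chi(X)$ and $\pi\chi(X)$.

We start from the other end (Theorem \ref{t:main}). If $K$ is not first countable, then every point of $X$ is the limit of an $\om$-sequence and of an $\om_1$-sequence. These approach it from opposite sides, so their terms are the endpoints of a local base. This computes $\chi(X)$ and $\pi\chi(X)$ at once, and the bound on $\chi(K)$ is a corollary. The bound on $|K|$ follows by bisection. None of the tools listed above is needed. The underlying observation, that a point has only two sides, is the same as in \cite{LR}. Moving a convergent sequence by a homeomorphism is Maurice's argument \cite{Maurice}, and the bisection bound (Proposition \ref{p:bisect}) goes back to Hausdorff \cite{Hausdorff} and Urysohn \cite{Urysohn}.

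The proof of sharpness occupies Sections 5--10 of \cite{LR}. It passes through a characterization of the lexicographic powers $2^\lambda$, a classification of their intervals, and a general theorem on iterated extensions of LOTS. We keep two ideas of that construction: the compact space $\sS$, and the repeated insertion of $\Z\times\sS$ into jumps. The three general results are replaced by one computation: the sides of a point of $\sS$ are sums of copies of $\sS$ indexed by its digits (Proposition \ref{p:S}). For countable lexicographic powers this self-similarity is a familiar source of homogeneity; see \cite{Maurice}, \cite[Section 2]{GS} and \cite[Section 10]{AH}. The results of \cite{LR} on groups are not considered here.

Section \ref{sec:defs} fixes the notation. Section \ref{sec:main} contains the whole proof of the main theorem. Sections \ref{sec:S} and \ref{sec:H} construct a homogeneous LOTS $\Hs$, and Section \ref{sec:ex} exhibits the extremal compact set in it.

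\section{Notation and standard facts}\label{sec:defs}

As usual, $\chi$, $\pi\chi$, $w$ and $c$ stand for character, $\pi$-character, weight and cellularity. A transfinite sequence \term{converges} to $x$ if each neighbourhood of $x$ contains a tail of it.

A GO space carries the order of a LOTS containing it. Its open rays are open, and its convex open sets form a base. A LOTS is compact exactly when each nonempty subset has a supremum and an infimum \cite[3.12.3]{Eng}. A compact subspace $K$ of a GO space has the order topology, because that topology is Hausdorff and coarser than the given one. In particular,
\begin{equation}\tag{$*$}\label{eq:conv}
\parbox{0.85\textwidth}{every strictly monotone sequence of limit length in $K$ converges to a point of $K$ that is not one of its terms.}
\end{equation}

The remaining notation is used only for the example. For linearly ordered sets, $\cong$ denotes order isomorphism, $\rev A$ is the reverse of $A$, and $A+B$ is $A$ followed by $B$. Products and powers are ordered lexicographically, so $A\times B$ consists of copies of $B$ indexed by $A$. A \term{jump} is a pair $\jump ab$ of points $a<b$ with nothing between them. We say that a point $x$ \term{has sides $A$ and $B$} if $(-\infty,x)\cong A$ and $(x,+\infty)\cong B$.

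\section{Compacta in homogeneous GO spaces}\label{sec:main}

The first statement is classical \cite{Hausdorff,Urysohn}. We include the usual proof.

\begin{proposition}\label{p:bisect}
If a linearly ordered set $Y$ contains no strictly monotone $\om_2$-sequence, then $|Y|\leq2^{\om_1}$.
\end{proposition}
\begin{proof}
Fix a well-ordering of $Y$ and let $x\in Y$. Recursively, let $p_\al$ be the first point in the well-ordering that lies strictly on the same side as $x$ of every $p_\be$, $\be<\al$. The point $x$ qualifies until it is chosen, and then we stop. The chosen points below $x$ strictly increase and those above $x$ strictly decrease, so $x=p_\ga$ for some $\ga<\om_2$. The binary sequence of length $\ga$ recording which $p_\be$ are below $x$ determines, by recursion, all the $p_\al$ with $\al\leq\ga$, and hence $x$. So $|Y|\leq\om_2\cdot2^{\om_1}=2^{\om_1}$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.1]{LR}}]\label{t:main}
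Let $K$ be a compact subspace of a homogeneous GO space $X$. Then
\begin{enumerate}
\item[(1)] $\chi(K)\leq\om_1$ and $|K|\leq2^{\om_1}$;
\item[(2)] if $\chi(K)>\om$, then $\chi(X)=\om_1$ and $\pi\chi(X)=\om$.
\end{enumerate}
\end{theorem}
\begin{proof}
We begin with (2). Take $q\in K$ of uncountable character in the LOTS $K$. Either $K\cap(-\infty,q)$ has no countable cofinal subset, or $K\cap(q,+\infty)$ has no countable coinitial subset. So $K$ contains a strictly monotone $\om_1$-sequence. Apply \eqref{eq:conv} to this sequence and to its first $\om$ terms. By homogeneity, any given $x\in X$ is then the limit of sequences $(u_n)_{n<\om}$ and $(v_\al)_{\al<\om_1}$ in $X\setminus\{x\}$.

Passing to a subsequence and reversing the order if necessary, assume that $u_n<x$ for all $n$. Then the $u_n$ are cofinal in $(-\infty,x)$. Each of the countably many rays $(u_n,+\infty)$ contains a tail of $(v_\al)$. Hence one tail lies in all of them, and so lies to the right of $x$. Discard the other $v_\al$.

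Every convex neighbourhood of $x$ contains some $u_n$ and some $v_\al$. Therefore the intervals $(u_n,v_\al)$ form a base at $x$, and the nonempty intervals $(u_n,x)$ form a $\pi$-base at $x$. Thus $\om<\chi(K)\leq\chi(X)\leq\om_1$. Also $\pi\chi(X)=\om$, since a non-isolated point has no finite $\pi$-base.

Now we deduce (1). By (2), either $\chi(K)\leq\om$ or $\chi(K)\leq\chi(X)=\om_1$. Suppose that $K$ contains a strictly monotone $\om_2$-sequence. It has a limit in $K$ by \eqref{eq:conv}. Each of at most $\om_1$ basic neighbourhoods of the limit contains a tail, so one tail lies in their intersection, which is a single point. This is impossible, and Proposition \ref{p:bisect} gives $|K|\leq2^{\om_1}$.
\end{proof}

\begin{note*}
If the increasing autohomeomorphisms of $X$ act transitively, then $(u_n)$ and $(v_\al)$ can be taken on the same side of $x$, which the proof rules out. So the compact subsets of such a space are first countable. For LOTS this is \cite[Theorem 4.7]{LR}.
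\end{note*}

\section{The sides of a binary sequence}\label{sec:S}

Put
\[
\sS=\{x\in2^{\om_1+1}: x(\al)=x(\om_1)\text{ for uncountably many }\al\}.
\]
Thus $\sS$ is obtained from $2^{\om_1}$ by replacing each sequence that is not eventually constant with two consecutive points, which we call \term{twins}. This is the space of \cite[Section 9]{LR}. Suprema and infima in $2^{\om_1}$ exist, being computed digit by digit, and doubling points preserves their existence. So $\sS$ is a compact LOTS.

There are $2^{\om_1}$ pairs of twins: prescribe $0$ on one uncountable subset of $\om_1$ and $1$ on a second, and leave the digits on a third free. Exchanging the digits $0$ and $1$ is an order reversing involution $x\mapsto\bar x$ of $\sS$, called \term{reflection}. Put
\[
P=\om\times\sS,\qquad T=(\rev\om_1)\times\sS.
\]

\begin{proposition}\label{p:S}
\begin{enumerate}
\item[(1)] $\sS\cong1+T$. If $0<\de<\om_1$, then $\de\times\sS\cong\sS$ for successor $\de$, and $\de\times\sS\cong P$ for limit $\de$.
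\item[(2)] For every $x\in\sS$, either $x$ or $\bar x$ has sides $\de\times\sS$ and $T$ for some $\de<\om_1$.
\end{enumerate}
\end{proposition}
\begin{proof}
The points of $\sS$ extending a given sequence of countable length form a copy of $\sS$, as one sees by deleting that sequence. Fix $x\in\sS$ and group the other points by the first place $\al$ at which they differ from $x$. Each $\al<\om_1$ contributes a copy of $\sS$, to the left of $x$ if $x(\al)=1$ and to the right if $x(\al)=0$. On each side, larger $\al$ give copies closer to $x$. The place $\om_1$ contributes only the twin of $x$, if there is one. Hence, apart from this twin, $x$ has sides
\[
\de_1\times\sS\quad\text{and}\quad(\rev\de_0)\times\sS,
\]
where $\de_i$ is the order type of $\{\al<\om_1:x(\al)=i\}$.

We prove (1). The two constant sequences give $\sS\cong1+T$ and $\sS\cong\om_1\times\sS+1$. For countable $\ga$, the sequence of $\ga$ ones followed by zeros gives
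\[
\sS\cong\ga\times\sS+1+T\cong(\ga+1)\times\sS.
\]
This settles the successor case. The limit case follows, because a countable limit ordinal is a sum of $\om$ successor ordinals.

We prove (2). Up to reflection, $x$ is eventually $0$ or is the greater of two twins. In both cases its right side is $T$. Its left side is $\de_1\times\sS$ with $\de_1<\om_1$ in the first case, and $\om_1\times\sS+1\cong\sS$ in the second.
\end{proof}

Next we remove the endpoints. Put
\[
M=\Z\times\sS,\qquad N=(\rev\om)\times\sS,\qquad Q=T+P.
\]
Then $N\cong\rev P$ and $M\cong N+P$. The sets $M$ and $Q$ have no endpoints, while $N$ has a maximum. Reflection acts on $M$ by $(n,x)\mapsto(-n,\bar x)$.

\begin{proposition}\label{p:M}
\begin{enumerate}
\item[(1)] $N+M\cong M$ and $Q+P\cong Q$.
\item[(2)] For every $z\in M$, either $z$ or $\bar z$ has sides $A$ and $Q$, where $A$ is $N$ or $M$.
\item[(3)] If $\jump ab$ is a jump of $M$, then $(-\infty,a]\cong N$ and $[b,+\infty)\cong P$.
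\end{enumerate}
\end{proposition}
\begin{proof}
Proposition \ref{p:S}(1) with $\de=\om+\om$ gives $P+P\cong P$, and hence $N+N\cong N$. This implies (1).

By Proposition \ref{p:S}(2), $z$ or $\bar z$ has sides $N+\de\times\sS$ and $T+P$ for some $\de<\om_1$. By Proposition \ref{p:S}(1), the first of these is isomorphic to $N$, to $N+\sS\cong N$, or to $N+P\cong M$. This is (2).

In (3) the left side of $b$ has a maximum, so it is neither $M$ nor $\rev Q$. By (2), $b$ has sides $N$ and $Q$. Finally, $[b,+\infty)\cong1+T+P\cong\sS+P\cong P$.
\end{proof}

\section{A homogeneous LOTS obtained by filling jumps}\label{sec:H}

Let $J$ be the set of jumps of $M$. Order $M\sqcup J$ by placing each jump $\jump ab$ between $a$ and $b$. Define
\[
\Hs=\{(j_1,\dots,j_k,z): k<\om,\ j_1,\dots,j_k\in J,\ z\in M\}.
\]
No member of $\Hs$ is a proper initial segment of another, so the lexicographic order on $\Hs$ is linear. Give $\Hs$ the order topology, and identify $M$ with the set of sequences of length one. For $j=\jump ab\in J$, the map $y\mapsto(j,y)$ is an order isomorphism of $\Hs$ onto the interval $(a,b)$ of $\Hs$. Reflection extends to $M\sqcup J$ and then, coordinatewise, to an order reversing involution of $\Hs$.

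For a linearly ordered set $Y$, let $\widehat Y$ be $Y$ with a copy of $\Hs$ inserted into every jump. We have just seen that $\widehat M\cong\Hs$. Clearly $\widehat{Y+Z}\cong\widehat Y+\widehat Z$ if $Y$ has no maximum or $Z$ has no minimum. So Proposition \ref{p:M}(1) yields
\begin{equation}\tag{$**$}\label{eq:absorb}
\widehat N+\Hs\cong\Hs,\qquad \widehat Q+\widehat P\cong\widehat Q.
\end{equation}

\begin{theorem}\label{t:H}
For every $x\in\Hs$, either $x$ or $\bar x$ has sides $\Hs$ and $\widehat Q$. Consequently, any point of $\Hs$ is taken to any other by a monotone autohomeomorphism.
\end{theorem}
\begin{proof}
We use induction on the length of $x$. Let $x\in M$. By Proposition \ref{p:M}(2) we may assume that the sides of $x$ in $M$ are $A$ and $Q$, where $A$ is $M$ or $N$. The right side of $x$ in $\Hs$ is then $\widehat Q$. If $A=M$, the left side is $\widehat M\cong\Hs$. If $A=N$, then $x$ is the right end of a jump of $M$, and the left side is $\widehat N+\Hs\cong\Hs$.

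Now let $x=(j,y)$ with $j\in J$ and $y\in\Hs$. Since $\bar x=(\bar\jmath,\bar y)$, we may assume by induction that $y$ has sides $\Hs$ and $\widehat Q$. By Proposition \ref{p:M}(3), $x$ has sides $\widehat N+\Hs$ and $\widehat Q+\widehat P$. By \eqref{eq:absorb}, these are $\Hs$ and $\widehat Q$.

If two points have the same sides, then the isomorphisms between their sides combine into an order automorphism taking one point to the other. Together with reflection, this proves the second assertion.
\end{proof}

\section{Sharpness of the bounds}\label{sec:ex}

\begin{proposition}\label{p:compact}
Let $C\subset\Hs$ be compact. For every jump $\jump ab$ of the ordered set $C$, let $C_{a,b}$ be a compact subset of the interval $(a,b)$ of $\Hs$. Then $C\cup\bigcup C_{a,b}$ is compact.
\end{proposition}
\begin{proof}
Since $\Hs$ has no endpoints, it suffices to consider a cover by intervals $(u,v)$ with $u,v\in\Hs$. Choose finitely many of them covering $C$. If $(a,b)$ contains none of their right endpoints, then a chosen interval containing $a$ contains all of $(a,b)$. The intervals $(a,b)$ are pairwise disjoint, so only finitely many of the compact sets $C_{a,b}$ remain to be covered.
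\end{proof}

The following statement is the one proved in \cite[Example 5]{LR}, now for the space of Section \ref{sec:H}.

\begin{example}\label{e:main}
The LOTS $\Hs$ is homogeneous and $\sigma$-compact, and $\chi(\Hs)=\om_1$, $\pi\chi(\Hs)=\om$, $c(\Hs)=2^{\om_1}$. It contains a compact set $K$ with
\[
\chi(x,K)=\om_1\ \text{ for all }x\in K,\qquad c(K)=w(K)=|K|=2^{\om_1}.
\]
\end{example}
\begin{proof}
Homogeneity is Theorem \ref{t:H}. An open ray of $\Hs$ whose endpoint lies inside a jump $\jump ab$ of $M$ has the same trace on $M$ as $(-\infty,b)$ or $(a,+\infty)$. So the subspace $M$ has its order topology, and its convex subset $M_n=\{-n,\dots,n\}\times\sS$ is homeomorphic to $\sS$ by Proposition \ref{p:S}(1). The maps $y\mapsto(j,y)$ are topological embeddings, since their images are convex. Put
\[
K_{n,0}=M_n,\qquad K_{n,k+1}=M_n\cup\{(j,y): j\text{ is a jump of }M_n,\ y\in K_{n,k}\}.
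\]
These sets are compact by Proposition \ref{p:compact} and induction on $k$. They cover $\Hs$, so $\Hs$ is $\sigma$-compact.

Let $K=K_{0,1}$. It is a union of subspaces homeomorphic to $\sS$. By Proposition \ref{p:S}(2), every point of $\sS$ has right side $T$ or left side $\rev T$, and hence has uncountable character in $\sS$. So $\chi(x,K)>\om$ for all $x\in K$. Theorem \ref{t:main} now gives $\chi(x,K)=\chi(\Hs)=\om_1$ and $\pi\chi(\Hs)=\om$.

Each pair of twins is a jump $\jump ab$ of $M_0$. The corresponding $2^{\om_1}$ intervals $(a,b)$ of $\Hs$ are pairwise disjoint, and each of them meets $K$. Thus $c(K)$ and $c(\Hs)$ are at least $2^{\om_1}$. On the other hand, $c(\Hs)\leq|\Hs|=2^{\om_1}$, and $c(K)\leq w(K)\leq|K|\leq2^{\om_1}$ because $K$ is an infinite LOTS.
\end{proof}

\end{document}
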